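\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\hat f}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title{Stepwise Knot Selection is Rate-Optimal for\\ Generalised Change-point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepwise insertion and deletion of spline knots has been used for four decades to locate jumps, kinks and similar features, but it has remained a heuristic. We prove that, when started from the saturated model, it solves the $\ell_0$-penalised least squares problem for every data vector, up to a constant factor in the penalty and with no loss in the residual sum of squares. This holds for splines of degree at most three, and for all degrees if knots are inserted in short blocks. Degree three is the exact limit for the class of single-knot searches that we consider.

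Consequently, a single stepwise fit satisfies an oracle inequality with leading constant one and adapts to the local smoothness at every point. It also localises features of all types at the rates of Narrowest-Over-Threshold detection. A search with these properties can be run in $O(T\log^3T)$ operations on any sequence of length $T$. We also prove that plain backward elimination is near-best in every degree: for all $k$ simultaneously, its error with $Ck$ knots is at most $C$ times the smallest error achievable with $k$ free knots.

\medskip\noindent\textbf{keywords}: Backward elimination, change-points, free-knot splines, oracle inequality, stepwise regression.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_t=f_t+\varepsilon_t,\qquad t=1,\ldots,T,
\end{equation}
where $\varepsilon$ is noise and $f$ is regular except at isolated features such as jumps and kinks. Baranowski, Chen and Fryzlewicz (2019) call these features \emph{generalised change-points}. They ask for a fast method that finds them, whatever their type, and returns an interpretable estimate of $f$. The natural estimator is a least squares spline with free knots, which minimises
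\begin{equation}\label{crit}
\|Y-g\|^2+\lambda K(g),
\end{equation}
where $K(g)$ counts the knots of $g$. This is a best subset problem, and beyond degree zero the continuity constraints couple all the segments.

For kinks, Fearnhead et al.\ (2019) minimise \eqref{crit} by dynamic programming with pruning, at an empirical cost that can be quadratic in $T$. Trend filtering (Tibshirani, 2014) relaxes the penalty, but is not rate-optimal without spacing conditions, even for jumps (Fan and Guan, 2018). Greedy fitting is regarded as unsafe: Baranowski et al.\ (2019) show that the best single kink can lie far from every true one. Their Narrowest-Over-Threshold (NOT) method therefore searches short intervals instead. Other remedies have followed, most recently the look-ahead device of Fryzlewicz (2026), which is consistent for a fixed number of kinks under conditions on its noiseless recursion.

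A much older approach treats each possible knot as a regressor and applies stepwise selection (Efroymson, 1960). Its use for splines goes back to Smith (1982), and variants of it drive the methods of Friedman and Silverman (1989), Friedman (1991) and Stone et al.\ (1997). In approximation theory its deletion half is known as knot removal (Lyche and M{\o}rken, 1987; Figueroa et al., 2023). Soussen et al.\ (2011) apply it to discontinuities of several orders. As far as we know, none of these searches has been shown to compete with the best set of knots. General results on greedy selection require very small noise (Couvreur and Bresler, 2000) or restricted eigenvalues bounded away from zero (Zhang, 2011). Here, neighbouring regressors typically have correlation $1-O(1/T)$.

Our aim is to show that stepwise selection is in fact optimal up to constants, provided that it starts with \emph{all} the knots. For every $Y$, its output $\fh$ satisfies
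\begin{equation}\label{main}
\|Y-\fh\|^2+\tfrac12\|\fh-g\|^2+c\lambda K(\fh)\ \le\ \|Y-g\|^2+C\lambda K(g)\qquad\text{for all }g\in\R^T,
\end{equation}
with positive constants that do not depend on $T$, $Y$ or $\lambda$.

The starting point matters. If $Y$ is a single spike of energy $c\lambda T$, then no single knot is worth adding to the empty model, although a few knots fit $Y$ exactly. Thus \eqref{crit} has very poor local minima. Nor is it evident that a search from the saturated model avoids them. It makes about $T$ deletions, each costing up to $\lambda$, and it could erode a feature through many insignificant steps.

The key to our proof is to look, for each interval, at the \emph{last} model on the path that had enough knots nearby to resolve that interval. At that moment, single-knot tests certify that the residual is small there. Later models have too few nearby knots to alter the fit locally without also altering it on a much longer interval. This gives a contraction for the multiresolution norm of the residuals, whatever the length of the path.

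The closest earlier guarantees concern purpose-built algorithms whose pieces are fitted separately. They include near-best tree approximation (Binev and DeVore, 2004), the merging algorithms of Acharya et al.\ (2015, 2016), tail-greedy merging (Fryzlewicz, 2018) and dyadic CART (Chatterjee and Goswami, 2021). The risk bounds available for these fast methods lose at least a logarithmic factor. Dynamic programming over discontinuous piecewise polynomials avoids the loss, and also solves \eqref{crit} up to a constant factor in the penalty, but it takes quadratic time. Localisation rates for features of general order are due to Yu et al.\ (2022) and Gavioli-Akilagun and Fryzlewicz (2023). The individual rates below are thus the known benchmarks. What is new is that the classical search attains them, and that they can be obtained together in near-linear worst-case time.

Section~\ref{S2} defines the searches and states their deterministic and statistical properties. Section~\ref{S3} treats backward elimination and computation. Section~\ref{S4} covers other losses and ordinary cubic regression splines. All proofs are in the Appendix.

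\section{The framework of stepwise knot selection}\label{S2}

\subsection{Setup}

Fix an order $r\ge1$ and let $T>r$. Throughout, a \emph{polynomial} has degree less than $r$, an \emph{interval} is a set of consecutive integers, and $\|\cdot\|$ is the Euclidean norm. Write $(\Delta g)_s=g_{s+1}-g_s$ and $\Omega=\{1,\ldots,T-r\}$. A \emph{knot} of $g\in\R^T$ is an $s\in\Omega$ with $(\Delta^rg)_s\ne0$, and $K(g)$ is the number of knots. Thus $g$ is a polynomial on $[a,b]$ exactly when it has no knot in $[a,b-r]$.

These are the discrete splines of trend filtering. They are piecewise constant for $r=1$, and continuous and piecewise linear for $r=2$. For any $r$, a piecewise polynomial with $q$ change-points has at most $rq$ knots, however its pieces are joined. One dictionary therefore covers jumps, kinks, changes in curvature and any mixture of them.

For $S\subset\Omega$, let $V_S$ be the space of vectors with all knots in $S$; it has dimension $|S|+r$. Let $P_S$ be the orthogonal projection onto $V_S$, and put $R_S=Y-P_SY$ and $\RSS(S)=\|R_S\|^2$. The contrast
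\[
\mathcal C_S(s)=\RSS(S\setminus\{s\})-\RSS(S\cup\{s\})
\]
is called the \emph{cost} of $s$ if $s\in S$, and its \emph{gain} otherwise. We measure residuals in the multiresolution norm (see Davies and Kovac, 2001)
\[
\|z\|_*=\max_{I\ \mathrm{interval}}|I|^{-1/2}\,|\ip{z}{\one_I}|\ \le\ \|z\|.
\]

\subsection{Guarded searches}

A \emph{search} is a finite sequence $S_0=\Omega,S_1,\ldots,S_N$ in which each move is the deletion of one knot or an insertion. In a \emph{single-knot} search an insertion adds one knot. In a \emph{block} search it replaces $S$ by $S\cup([t,t+r-1]\cap\Omega)$ for some $t$. The output is $\fh=P_{S_N}Y$.

Given $\lambda>0$ and $\kappa\ge1$, call $S$ \emph{calm} if no gain at $S$ exceeds $\kappa\lambda$. A search is \emph{guarded} if
\begin{enumerate}[label=(G\arabic*),nosep]
\item knots are deleted only from calm sets, and at cost at most $\kappa\lambda$;
\item $S_N$ is calm, and each of its knots has cost at least $\lambda$.
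\end{enumerate}
The moves are otherwise arbitrary.

The usual stepwise search by an information criterion is guarded. It repeatedly makes the single insertion or deletion that lowers $\RSS(S)+\lambda|S|$ the most, and stops when none lowers it. A deletion lowers this criterion by at most $\lambda$, so it is chosen only when all gains are at most $2\lambda$. Hence, started from $\Omega$, this search satisfies (G1) and (G2) with $\kappa=2$.

\subsection{A stepwise algorithm}

Algorithm~\ref{alg} is a guarded search with separate thresholds for entry and removal. Here $\beta=1$ if $r\le4$, and $\beta=r$ otherwise.

\begin{algorithm}[h]
\caption{Stepwise knot selection from the saturated model}\label{alg}
\begin{algorithmic}
\State $S:=\Omega$
\Loop
\If{the largest gain, attained at $t$, exceeds $2\beta\lambda$} $S:=S\cup([t,t+\beta-1]\cap\Omega)$
\ElsIf{the smallest cost, attained at $s$, is below $\lambda$} $S:=S\setminus\{s\}$
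\Else{} \Return $\fh=P_SY$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

Since $\RSS$ starts at zero and stays non-negative, the numbers $n_+$ of insertions and $n_-$ of deletions satisfy
\begin{equation}\label{moves}
2\beta n_+\le n_-\le T+\beta n_+ .
\end{equation}
The algorithm therefore stops after at most $3T$ moves.

\subsection{Deterministic properties}

Below, $c$, $C$ and $\rho\in(0,1)$ denote positive constants that depend only on $r$ and $\kappa$ and may change from line to line. We have not tried to optimise them.

\begin{Theorem}\label{Tmain}
Let $Y\in\R^T$ and $\lambda>0$ be arbitrary. Consider a guarded single-knot search with $r\le4$, or a guarded block search with any $r$. Then $\|R_{S_n}\|_*\le C\sqrt\lambda$ for every $n$, and $\fh$ satisfies \eqref{main}.
\end{Theorem}

In particular, $\fh$ minimises \eqref{crit} up to a constant factor. Inequality \eqref{main} says much more, because $\|Y-g\|^2$ enters with coefficient one. In model \eqref{model} this term is of order $T$, so any larger coefficient would swamp the estimation error. Neither the starting point nor the restriction on $r$ can be dropped.

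\begin{Proposition}\label{Plim}
\emph{(a)} For every $r$ and all large $T$ there is a $Y$ with $K(Y)=r+1$ such that $\emptyset$ is calm but $\RSS(\emptyset)\ge c\lambda T$.

\emph{(b)} For every $r\ge5$ and $M>0$ there are $T$, a vector $Y$ with $K(Y)=r-2$, and a guarded single-knot search with $\kappa=1$, such that $\|Y-\fh\|^2\ge M\lambda$.
\end{Proposition}

Part (b) concerns the class of guarded searches. It does not decide whether a particular rule, such as steepest descent, can fail for $r\ge5$.

\subsection{Statistical properties}

In this subsection, $\fh$ is the output of a search covered by Theorem~\ref{Tmain}. We assume that
\begin{equation}\label{subg}
\E\exp\ip{v}{\varepsilon}\le\exp(\sigma^2\|v\|^2/2)\qquad\text{for all }v\in\R^T.
\end{equation}
This includes independent sub-Gaussian noise. It also includes centred stationary Gaussian noise, with $\sigma^2$ equal to the sum of the absolute autocovariances.

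\begin{Theorem}\label{Trisk}
For every $f\in\R^T$ and $\lambda>0$,
\[
\E\big\{\|\fh-f\|^2+c\lambda K(\fh)\big\}\le\min_{g\in\R^T}\big\{\|g-f\|^2+C\lambda K(g)\big\}+C\sigma^2\big(1+Te^{-c\lambda/\sigma^2}\big).
\]
\end{Theorem}

Take $\lambda$ to be a large multiple of $\sigma^2\log T$. The risk is then within a factor $C\log T$ of that of an oracle who chooses the best knots for $f$, which is the goal of ideal spatial adaptation posed by Donoho and Johnstone (1994).

If $K(f)\le k$ with $1\le k\le T$, and $\lambda$ is a large multiple of $\sigma^2\log(eT/k)$, the risk is $O\{\sigma^2k\log(eT/k)\}$ and $\E K(\fh)=O(k)$. This is the minimax rate for $k\ge r+1$, since the class contains all vectors with $\lfloor k/(r+1)\rfloor$ non-zero entries.

The fit also adapts locally. Let $\omega_t(h)$ be the smallest uniform distance from $f$ to a polynomial on $[t-h,t+h]\cap[1,T]$.

\begin{Theorem}\label{Tpoint}
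There is a constant $C_1$ such that, if $\lambda\ge C_1\sigma^2\log T$, then for every $f$, with probability at least $1-2/T$,
\[
|\fh_t-f_t|\le C\min_{0\le h<T}\Big\{\omega_t(h)+\sqrt{\lambda/(h+1)}\Big\}\qquad\text{for all }t=1,\ldots,T.
\]
\end{Theorem}

This is the type of bound obtained by choosing a separate bandwidth at each point (Lepski et al., 1997). For example, it gives the rate $(\log T/T)^{\alpha/(2\alpha+1)}$ wherever the signal is locally $\alpha$-H\"older in rescaled time, for all $\alpha\le r$, including at the boundary.

Now suppose that $f$ equals a polynomial $\pi_j$ on $(\tau_{j-1},\tau_j]$, where $0=\tau_0<\tau_1<\cdots<\tau_{q+1}=T$. Put $\delta_j=\min(\tau_j-\tau_{j-1},\tau_{j+1}-\tau_j)$. For an interval $W$, let $D_W(g)$ be the squared Euclidean distance on $W$ from $g$ to the polynomials. Given $\zeta>0$, define
\[
h_j=\min\{1\le h\le\delta_j:\ D_{(\tau_j-h,\tau_j+h]}(f)>4\zeta\},\qquad\min\emptyset=\infty .
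\]
One feature may need several knots. To count features, we apply the rule of Baranowski et al.\ (2019), in the interval form of Fryzlewicz (2024), to the fitted curve. That is, we repeatedly select the narrowest interval $W$ with $D_W(\fh)>\zeta$ that is disjoint from those already selected.

\begin{Theorem}\label{Tcp}
There is a constant $C_2$ such that, if $\lambda\ge C_1\sigma^2\log T$ and $\zeta\ge C_2\lambda$, then the following hold with probability at least $1-2/T$.
\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item Each segment $(\tau_{j-1},\tau_j]$ contains at most $C$ knots of $\fh$.
\item For each $j$ with $h_j<\infty$, the fit $\fh$ has a knot within distance $h_j$ of $\tau_j$.
\item If $h_j\le\delta_j/4$ for all $j$, then exactly $q$ intervals are selected. The $j$-th from the left contains $\tau_j$ and has length at most $2h_j$.
\end{enumerate}
Moreover, if $\pi_{j+1}(t)-\pi_j(t)=\sum_{l<r}\theta_{j,l}(t-\tau_j)^l$, then for each $l$
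\begin{equation}\label{rate}
h_j\le\max\big\{r,\ \big\lceil(C\zeta/\theta_{j,l}^2)^{1/(2l+1)}\big\rceil\big\}
\end{equation}
whenever the right-hand side is at most $\delta_j$.
\end{Theorem}

With $\zeta\asymp\lambda\asymp\sigma^2\log T$, the cases $l=0$ and $l=1$ give the conditions and rates of Theorems 1 and 2 of Baranowski et al.\ (2019), up to constants and rounding. Here the type of each feature is unknown and may vary with $j$. Part (b) places no condition on the strength of the other features. We do not pursue their refined rate for a fixed number of strong kinks.

\section{The solution path and computation}\label{S3}

\subsection{Backward elimination}

Backward elimination uses neither a threshold nor insertions. It sets $S^{(T-r)}=\Omega$ and obtains $S^{(m-1)}$ from $S^{(m)}$ by deleting a knot of smallest cost, so that $|S^{(m)}|=m$. This single nested path is near-best at every model size.

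\begin{Theorem}\label{Tback}
For every $r$ there is a constant $C$ such that, for every $Y\in\R^T$ and all integers $k\ge0$ and $Ck\le m\le T-r$,
\[
\RSS(S^{(m)})\le C\min_{K(g)\le k}\|Y-g\|^2 .
\]
\end{Theorem}

No logarithm of $T$ appears in either the error or the number of knots. Because the residual sum of squares is multiplied by a constant, this is a result about approximation. We do not claim the risk bounds of Section~\ref{S2} for backward elimination alone.

\subsection{Computational complexity}

A direct implementation of Algorithm~\ref{alg} updates all contrasts after every move. The freedom left by (G1) and (G2) allows most of this work to be skipped.

\begin{Theorem}\label{Tfast}
For every fixed $r$, and all $Y$ and $\lambda$, a search covered by Theorem~\ref{Tmain}, with $\kappa$ depending only on $r$, can be run in $O(T\log^3T)$ arithmetic operations and comparisons.
\end{Theorem}

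This bound does not depend on the number or spacing of the features. By comparison, the theory for NOT uses order $(T/\min_j\delta_j)^2\log T$ random intervals, each processed in time proportional to its length.

\section{Stepwise selection with other losses}\label{S4}

Let $L:\R^T\to\R$ be twice continuously differentiable. Suppose that for some $\gamma\ge1$ its Hessian always has eigenvalues in $[1/\gamma,\gamma]$ and vanishes at the entries $(s,t)$ with $|s-t|>\gamma$. Let $f_S$ minimise $L$ over $V_S$. Define costs, gains and guarded searches with $L(f_S)$ in place of $\RSS(S)$, and put $\fh=f_{S_N}$.

\begin{Corollary}\label{Closs}
For the searches in Theorem~\ref{Tmain}, with constants that also depend on $\gamma$,
\[
L(\fh)+c\|\fh-g\|^2+c\lambda K(\fh)\le L(g)+C\lambda K(g)\qquad\text{for all }g\in\R^T.
\]
\end{Corollary}

This covers generalised least squares for stationary autoregressive noise. It also covers changes in the natural parameter of an exponential family, such as a Poisson log-intensity or a Gaussian precision, once the cumulant function is continued quadratically outside a compact parameter range.

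Finally, it covers ordinary cubic regression splines with candidate knots $3,\ldots,T-2$. Such a spline has values $v_t=(g_{t-1}+4g_t+g_{t+1})/6$, where the $g_t$ are its cardinal B-spline coefficients. Its third derivative jumps by $(\Delta^4g)_s$ at $s+2$. There are no knots at $2$ and $T-1$, so $g_0$ and $g_{T+1}$ are cubic extrapolations of $g=(g_1,\ldots,g_T)$. Hence $v=Hg$ for a banded matrix $H$.

Elimination gives $g_2=(8v_2-v_1-v_3)/6$, and likewise $g_{T-1}$. The equations for $g_3,\ldots,g_{T-2}$ are diagonally dominant, and $g_1,g_T$ follow from $v_2,v_{T-1}$. Thus $\|H^{-1}\|$ is bounded uniformly in $T$, and Corollary~\ref{Closs} applies to $L(g)=\|Y-Hg\|^2$. The proof of Theorem~\ref{Trisk} then gives the same oracle inequality for the ordinary cubic stepwise fit.

\appendix
\section{Proofs}

We extend vectors in $\R^T$ by zero to $\Z$, and write $S^+=S\cup(\Z\setminus\Omega)$. Then $V_S$ consists of the finitely supported sequences $g$ with $\Delta^rg$ supported in $S^+\cap[1-r,T]$. Any sequence whose $r$-th difference is supported in $S^+$ restricts on $[1,T]$ to an element of $V_S$, and so is orthogonal to $R_S$.

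For $s\in S$, let $\psi_{S,s}$ be a unit vector in $V_S$ orthogonal to $V_{S\setminus\{s\}}$. The cost of $s$ is $\ip{Y}{\psi_{S,s}}^2$. This equals the squared distance from $P_SY$ to $V_{S\setminus\{s\}}$.

\subsection{Some useful lemmas}

We use one classical result, the stability theorem of de Boor (1976). Let $N_i$ be the ordinary B-splines of order $r$ on any knot sequence, in the partition-of-unity normalisation, and let $\ell_i$ be the lengths of their supports. Then for $1\le p\le\infty$, the norm $\|\sum_ia_i\ell_i^{-1/p}N_i\|_{L^p}$ is comparable to $\|a\|_p$, with constants depending only on $r$. The first lemma transfers this to sequences.

\begin{Lemma}\label{LB}
For integers $z_0<\cdots<z_r$ and $\ell=z_r-z_0$, there is a sequence $B$ that vanishes outside $[z_0+r,z_r]$, has $\Delta^rB$ supported on $\{z_0,\ldots,z_r\}$, and satisfies
\begin{equation}\label{jump}
|(\Delta^rB)_{z_j}|=\frac{(r-1)!\,\ell^{1/2}}{\prod_{i\ne j}|z_j-z_i|},\qquad\|B\|_\infty\le C\ell^{-1/2}.
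\end{equation}
We call $B$ the B-spline with these knots, and $\ell$ its length.

For finite $Z\subset\Z$, the B-splines $B_i$ on consecutive $(r+1)$-tuples of $Z$ form a basis of the finitely supported sequences with $r$-th difference supported in $Z$. Their supports are disjoint for $|i-j|\ge r$. With $G$ denoting their Gram matrix,
\begin{equation}\label{riesz}
c\|a\|\le\Big\|\sum_ia_iB_i\Big\|\le C\|a\|,\qquad|(G^{-1})_{ij}|\le C\rho^{|i-j|}.
\end{equation}
\end{Lemma}

\begin{proof}
Send $g$ to $\sum_tg_tN^t$, where $N^t$ is the ordinary B-spline with knots $t-r,\ldots,t$. This is a bijection onto the compactly supported splines with simple integer knots. The image of $g$ has $r$-th distributional derivative $\sum_s(\Delta^rg)_s\delta_s$. By de Boor's theorem, the map preserves the $2$-norm and the $\infty$-norm up to constants.

Let $B$ be the preimage of $\ell^{-1/2}N$, where $N(x)=\ell\,[z_0,\ldots,z_r](\cdot-x)_+^{r-1}$. All claims except the last follow from this divided difference formula, the basis property of ordinary B-splines, and de Boor's theorem.

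The last claim is the standard decay of inverses of band matrices (Demko et al., 1984). In the series $\|G\|G^{-1}=\sum_{n\ge0}(I-G/\|G\|)^n$, the $n$-th term has norm at most $(1-c)^n$ and vanishes at $(i,j)$ if $|i-j|>nr$.
\end{proof}

\begin{Lemma}\label{LP}
If $u$ is a polynomial on each of $m$ disjoint intervals and vanishes elsewhere, then $|\ip zu|\le C\sqrt m\,\|z\|_*\|u\|$. In particular, $|\ip zB|\le C\|z\|_*$ for every B-spline $B$.
\end{Lemma}

\begin{proof}
Let $I$ be one of the intervals. If $|I|\ge r$, then $u\one_I$ is a combination of $r$ B-splines of length $|I|$, so $\|u\one_I\|_\infty\le C|I|^{-1/2}\|u\one_I\|$. This bound is trivial if $|I|<r$. Since $u$ has at most $r$ monotone stretches on $I$, summation by parts gives $|\ip z{u\one_I}|\le C\|z\|_*\|u\one_I\|$. Now sum over the intervals and use Cauchy--Schwarz. A B-spline has at most $r$ polynomial pieces.
\end{proof}

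Write $i\sim s$ if $s$ is a knot of $B_i$. Each $s$ is related to at most $r+1$ indices $i$, and conversely.

\begin{Lemma}\label{LQ}
Let $S,Q\subset\Omega$ with $|Q|\le k$, let $g\in V_Q$, and let $(B_i)$ be the B-spline basis of $V_{S\cup Q}$.
\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item If $z\perp V_S$, then $\|P_{S\cup Q}z\|^2\le Ck\|z\|_*^2$.
\item If $g-P_Sg=\sum_ia_iB_i$, then $\|a\|_1\le C\sqrt k\,\|g-P_Sg\|$.
\item If $v\in V_S$ and $v-g=\sum_ia_iB_i$, then $|\ip v{\psi_{S,s}}|\le C\sum_{i\sim s}|a_i|$ for all but at most $(2r+1)k$ of the $s\in S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All but at most $(r+1)k$ of the $B_i$ have no knot in $Q$, and these belong to $V_S$. Hence, if $z\perp V_S$, the vector $b=(\ip z{B_i})_i$ has at most $(r+1)k$ non-zero entries.

For (a), use $\|P_{S\cup Q}z\|^2=b'G^{-1}b$ and Lemma~\ref{LP}. For (b), take $z=g-P_Sg$. Then $a=G^{-1}b$, and \eqref{riesz} gives $\|a\|_1\le C\|b\|_1\le C\sqrt k\|b\|\le C\sqrt k\|z\|$.

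For (c), exclude the at most $(2r+1)k$ knots $s$ for which some $B_i$ with $i\sim s$ has a knot in $Q$. For every other $s\in S$, the vector $v-\sum_{i\sim s}a_iB_i$ lies in $V_S$ and has no knot at $s$. It is therefore orthogonal to $\psi_{S,s}$.
\end{proof}

Squaring and summing in part (c) has two consequences. Taking $Q=\emptyset$, $g=0$ and $v=P_Sz$ gives
\begin{equation}\label{bessel}
\sum_{s\in S}\ip z{\psi_{S,s}}^2\le C\|z\|^2\qquad\text{for all }z\in\R^T.
\end{equation}
Taking $v=P_SY$ shows that, if all costs at $S$ are at least $\theta$, then
\begin{equation}\label{count}
\theta\{|S|-(2r+1)K(g)\}\le C\|P_SY-g\|^2\qquad\text{for all }g\in\R^T.
\end{equation}

\begin{Lemma}\label{LF}
\emph{(a)} For all $z$ and $S$, we have $\|z-P_Sz\|_*\le C\|z\|_*$.

\emph{(b)} If $z\in V_S$ and at most $r$ points of $S^+$ lie within distance $d$ of $t$, then $|z_t|\le Cd^{-1/2}\|z\|_*$.
\end{Lemma}

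\begin{proof}
(a) We have $K(\one_I)\le2r$ for every interval $I\subset[1,T]$. By Lemmas~\ref{LQ}(b) and~\ref{LP},
\[
|\ip{z-P_Sz}{\one_I}|=|\ip z{\one_I-P_S\one_I}|\le C\|z\|_*|I|^{1/2}.
\]
(b) The B-spline coefficients of $z$ are $G^{-1}(\ip z{B_i})_i$, so each is at most $C\|z\|_*$ in absolute value. At most $r$ of the $B_i$ are non-zero at $t$. Each of these has $r+1$ knots, so one of its knots is further than $d$ from $t$, and its length exceeds $d$. Now apply \eqref{jump}.
\end{proof}

For an interval $I$, let $I^{(d)}\subset\Z$ be $I$ extended by $d$ points on each side. The next lemma says that $r$ nearby knots make the residual on $I$ visible to single-knot tests.

\begin{Lemma}\label{LV}
Let $A\ge r$ be an integer and $I$ an interval with $|I|=h$. If $S$ is calm and $I^{(2Ah)}$ contains at least $r$ points of $S^+$, then
\[
h^{-1/2}|\ip{R_S}{\one_I}|\le\tfrac12\|R_S\|_*+CA^{r}\sqrt\lambda .
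\]
\end{Lemma}

\begin{proof}
We first smooth the two edges of $\one_I$. Write $I=(a,b]$ and $\chi_x=\one_{(x,\infty)}$, so that $\one_I=\chi_a-\chi_b$. Let $m$ be the largest power of two not exceeding $\max\{1,h/(16r)\}$. For an integer $x$, choose $x'\in[x,x+m-1]$ with $x'\equiv r-1\pmod m$. Let $\tilde\chi_x$ be the average of $\chi_{x'+j_1+\cdots+j_{r-1}}$ over $j_1,\ldots,j_{r-1}\in[0,m-1]$, and put $u=\tilde\chi_a-\tilde\chi_b$.

Each edge is displaced by at most $r(m-1)\le h/16$, so
\[
|\ip{R_S}{\one_I-u}|\le\tfrac12\sqrt h\,\|R_S\|_* .
\]
Differencing one of the uniform averages produces two point masses of size $1/m$. Hence $\Delta^r\tilde\chi_x$ is supported on $x'-r+1+m\{0,\ldots,r-1\}$ and has $\ell_1$ norm $(2/m)^{r-1}$. It follows that $\Delta^ru$ is supported in $I^{(2Ah)}\cap m\Z$, and $\|\Delta^ru\|_1\le Ch^{1-r}$.

Fix $r$ points of $S^+$ in $I^{(2Ah)}$. For $t\notin S^+$ in the support of $\Delta^ru$, let $b^t$ be the B-spline on these $r$ points and $t$, rescaled so that $(\Delta^rb^t)_t=1$. By Lemma~\ref{LB}, $\|b^t\|\le C(Ah)^{r-1/2}$. The restriction of $b^t$ to $[1,T]$ lies in $V_{S\cup\{t\}}$, so
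\[
|\ip{R_S}{b^t}|\le\mathcal C_S(t)^{1/2}\|b^t\|\le C\sqrt\lambda\,(Ah)^{r-1/2}.
\]
The $r$-th difference of $u-\sum_{t\notin S^+}(\Delta^ru)_tb^t$ is supported in $S^+$, so this sequence is orthogonal to $R_S$. Therefore $|\ip{R_S}u|\le CA^r\sqrt{\lambda h}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmain}}

Write $R_n=R_{S_n}$, and let $M$ be the largest value of $\|R_n\|_*$ over the calm sets $S_n$ of the search. Steps One to Three bound $M$ by a fraction of itself plus $C\sqrt\lambda$. Step Four deduces \eqref{main}. The integer $A\ge r$ is chosen at the end of Step Three, and until then no constant depends on it.

\step{One} We show that
\begin{equation}\label{all}
\|R_n\|_*\le C(M+\sqrt\lambda)\qquad\text{for all }n .
\end{equation}
If no deletion precedes $S_n$, then $R_n=0$. Otherwise, let the last such deletion lead from $S_i$ to $S_{i+1}$. By (G1), $\|R_i\|_*\le M$ and $\|R_{i+1}-R_i\|^2\le\kappa\lambda$. Since $S_n\supset S_{i+1}$, we have $R_n=R_{i+1}-P_{S_n}R_{i+1}$. Lemma~\ref{LF}(a) now gives \eqref{all}.

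\step{Two} Fix a calm $S_n$ and an interval $I$ with $|I|=h$. Put $Z_i=S_i^+\cap I^{(2Ah)}$. Let $n_0\le n$ be the last index with $|Z_{n_0}|\ge r$; it exists because $S_0^+=\Z$. Either $n_0=n$, or the move from $S_{n_0}$ is a deletion. In both cases $S_{n_0}$ is calm, so Lemma~\ref{LV} gives
\begin{equation}\label{seen}
h^{-1/2}|\ip{R_{n_0}}{\one_I}|\le M/2+CA^r\sqrt\lambda .
\end{equation}

\step{Three} Suppose that $n_0<n$. Then $|Z_{n_0}|=r$, and $|Z_i|\le r-1$ for $n_0<i\le n$. We claim that there are indices $n_0\le n_1\le n_2\le n_3=n$ with
\begin{equation}\label{three}
\big|(S_{n_j}\cup S_{n_{j+1}})^+\cap I^{(Ah)}\big|\le r,\qquad j=0,1,2 .
\end{equation}

In a block search, an insertion that adds a knot in $I^{(Ah)}$ leaves at least $r$ points in $Z_i$. No such insertion can therefore occur between $n_0$ and $n$, and we take $n_1=n_2=n$.

In a single-knot search, each move adds one point to $Z_i$, removes one, or leaves $Z_i$ unchanged. If $|Z_i|=r-1$ for all $n_0<i\le n$, then $Z_n\subset Z_{n_0}$, and again we take $n_1=n_2=n$. Otherwise, let $n_1$ and $n_2$ be the first and last indices in $(n_0,n]$ with $|Z_i|\le r-2$. Then $Z_{n_1}\subset Z_{n_0}$ and $Z_{n_2}\subset Z_n$. Moreover,
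\[
|Z_{n_1}\cup Z_{n_2}|\le2(r-2)\le r,
\]
because $r\le4$. This proves \eqref{three}.

The difference $z=R_{n_j}-R_{n_{j+1}}$ lies in $V_{S_{n_j}\cup S_{n_{j+1}}}$. By \eqref{all}, \eqref{three} and Lemma~\ref{LF}(b), we have $|z_t|\le C(Ah)^{-1/2}(M+\sqrt\lambda)$ for $t\in I$. Adding the three differences to \eqref{seen}, we obtain
\[
h^{-1/2}|\ip{R_n}{\one_I}|\le M/2+CA^r\sqrt\lambda+CA^{-1/2}(M+\sqrt\lambda).
\]
This also holds if $n_0=n$. Choose $A$ so that $CA^{-1/2}\le1/4$, and maximise over $I$ and the calm $S_n$. We get $M\le C\sqrt\lambda$, and the first assertion follows from \eqref{all}.

\step{Four} Let $R=Y-\fh$ and $u=\fh-g$. By Lemma~\ref{LQ}(a),
\[
2|\ip Ru|\le C\sqrt{\lambda K(g)}\,\|u\|\le\tfrac14\|u\|^2+C\lambda K(g).
\]
Hence $\|Y-g\|^2=\|R+u\|^2\ge\|R\|^2+\tfrac34\|u\|^2-C\lambda K(g)$. By (G2) and \eqref{count}, we also have $c\lambda K(\fh)\le\tfrac14\|u\|^2+C\lambda K(g)$. Together these give \eqref{main}.\qed

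\subsection{Proof of Proposition~\ref{Plim}}

By scaling, take $\lambda=1$. Lemma~\ref{LF}(b) shows that, for large $T$,
\begin{equation}\label{flat}
|v_t|\le CT^{-1/2}\|v\|\qquad\text{if }v\in V_S,\ |S|\le r,\ T/4\le t\le3T/4 .
\end{equation}

(a) Let $Y$ equal $a$ at $\lfloor T/2\rfloor$ and zero elsewhere. By \eqref{flat}, $\|P_SY\|^2\le Ca^2/T$ whenever $|S|\le1$. Take $a^2=cT$.

(b) The idea is to slide $j=r-2$ knots in a way that changes the fit only locally. Consider positive measures with $j$ distinct atoms in $(-1,1)$. The map from their weights and atoms to their moments of orders $0,\ldots,2j-1$ has a non-singular, confluent Vandermonde Jacobian. Since $2j-2\ge r-1$, varying only the last moment gives a continuous curve $(\mu_\theta)_{0\le\theta\le1}$ of such measures with $\mu_1\ne\mu_0$ and with constant moments of orders below $r$.

Put $F_\mu(x)=\int(x-z)_+^{r-1}\,d\mu(z)$. The functions $F_{\mu_0}-F_{\mu_\theta}$ are uniformly bounded and vanish outside $[-1,1]$. Fix a large integer $L$, and let $a=c\sqrt L$ with $c$ small. Choose a finite chain of $j$-atomic measures $\nu$ from $\mu_0$ to $\mu_1$ in which at most one atom moves at each step. Make the steps so small that each $F_\nu$ is within $1/(10a)$ of some $F_{\mu_\theta}$ in $L^2[-L,L]$.

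Let $T=2Ln$ and $x_t=(t-T/2)/n$, and let $n\to\infty$ with the chain fixed. For $\nu=\sum_iw_i\delta_{z_i}$, let $S(\nu)$ consist of the points $\lfloor T/2+nz_i\rfloor$. Let $g^\nu\in V_{S(\nu)}$ vanish to the left of these knots and have $r$-th differences $(r-1)!\,an^{1/2-r}w_i$ at them. Then $g^\nu_t=an^{-1/2}\{F_\nu(x_t)+O(1/n)\}$, uniformly in $t$. Take $Y=g^{\mu_0}$.

The vector $Y-g^\nu$ is the sum of a vector of norm at most $1/10+o(1)$ and a vector supported on $|x_t|\le1$ with $\ell_1$ norm at most $Ca\sqrt n$. By \eqref{flat}, whenever $|S|\le r$,
\[
\|P_S(Y-g^\nu)\|\le Ca/\sqrt L+1/10+o(1)\le1/2 .
\]
Thus all sets $S\supset S(\nu)$ with $|S|\le r$ have $\RSS(S)$ between $\|Y-g^\nu\|^2-1/4$ and $\|Y-g^\nu\|^2$.

The search first deletes all knots outside $S(\mu_0)$; the residual stays zero throughout. It then follows the chain, each time inserting the new knot and deleting the old one. In this stage every set visited contains some $S(\nu)$ and has at most $r-1$ knots. So all gains, and all costs paid, are at most $1/4$.

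At the end, $\|\fh-g^{\mu_1}\|\le1/2$. For large $n$ we have $\|Y-g^{\mu_1}\|\ge c'a$, with $c'>0$ independent of $L$. Polynomials and distinct truncated powers are linearly independent on $[-1,1]$, so $g^{\mu_1}$ is also at distance at least $c'a$ from each $V_{S(\mu_1)\setminus\{s\}}$. For large $L$, therefore, (G2) holds and $\|Y-\fh\|^2\ge M$.\qed

\subsection{Proof of Theorem~\ref{Trisk}}

Let $c_0$ be the constant $c$ in \eqref{main}, and let $u=\fh-g$. Substituting $Y=f+\varepsilon$ in \eqref{main} gives
\[
\|\fh-f\|^2+\tfrac12\|u\|^2+c_0\lambda K(\fh)\le\|g-f\|^2+C\lambda K(g)+2\ip\varepsilon u .
\]
The rest is the standard model selection argument (Birg\'e and Massart, 2001). Put $X=\max_{Q\subset\Omega}\{\|P_Q\varepsilon\|^2-c_0\lambda|Q|/4\}$. Taking $Q$ to be the set of knots of $u$ shows that
\[
2\ip\varepsilon u\le\tfrac12\|u\|^2+2X+\tfrac12c_0\lambda\{K(\fh)+K(g)\}.
\]
Averaging \eqref{subg} over a Gaussian $v$ with covariance $P_Q/(2\sigma^2)$ gives $\E\exp\{\|P_Q\varepsilon\|^2/(4\sigma^2)\}\le2^{(|Q|+r)/2}$. By Jensen's inequality,
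\[
\E X\le4\sigma^2\log\sum_Q2^{(|Q|+r)/2}e^{-c_0\lambda|Q|/(16\sigma^2)}\le C\sigma^2\big(1+Te^{-c_0\lambda/(16\sigma^2)}\big).
\]
Combining the three displays proves the theorem.\qed

\subsection{Proofs of Theorems~\ref{Tpoint} and \ref{Tcp}}

Both proofs rest on the following fact: where the data look like a polynomial, the fit has few knots, and it has no narrow B-spline away from the ends of that region. Write $S=S_N$ and $R=Y-\fh$.

\begin{Lemma}\label{Lloc}
There are constants $c_1,C_0$ with the following property. Suppose that $\|(Y-\pi)\one_W\|_*\le c_1\sqrt\lambda$ for a polynomial $\pi$ and an interval $W=[a,b]\subset[1,T]$. Then $|S\cap W|\le C_0$. Moreover, $|\fh_t-\pi_t|\le C\sqrt{\lambda/d}$ for $t\in W$, where $d$ is the distance from $t$ to $[1,T]\setminus W$, with $d=T$ if this set is empty.
\end{Lemma}

\begin{proof}
Note that $d\le|W|$. If $|W|<r$, both claims follow from $\|R\|_*\le C\sqrt\lambda$. Otherwise, let $B_1,\ldots,B_m$ be the B-splines on
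\[
Z=[a-r,a-1]\cup(S\cap[a,b-r])\cup[b-r+1,b],
\]
with lengths $\ell_i$. They are supported in $W$, and we can write $(\fh-\pi)\one_W=\sum_ia_iB_i$. Call $B_i$ \emph{inner} if all its knots are in $S^+$. Inner B-splines belong to $V_S$, and all but the first $r$ and the last $r$ are inner. We have
\begin{equation}\label{normal}
\sum_jG_{ij}a_j=\ip{Y-\pi}{B_i}-\ip R{B_i}.
\end{equation}
The first term on the right is $O(c_1\sqrt\lambda)$. The second is $O(\sqrt\lambda)$, and it vanishes if $B_i$ is inner. By \eqref{riesz},
\[
|a_i|\le C\sqrt\lambda\,(c_1+\rho^i+\rho^{m-i}).
\]

\emph{Few knots.} If $m$ is large, take a middle point $s$ of $Z$. Then $s\in S$ and $\fh-\sum_{i\sim s}a_iB_i\in V_{S\setminus\{s\}}$. So (G2) gives $1\le C(c_1+\rho^{m/2})$. For all small enough $c_1$, this forces $|S\cap W|\le m\le C_0$, with an integer $C_0$ independent of $c_1$.

\emph{No narrow B-splines.} Since $|a_i|\le C\sqrt\lambda$, by \eqref{jump} it suffices to show that $B_i(t)\ne0$ implies $\ell_i>\eta^{C_0+2}d$, for a small constant $\eta$. Suppose that this fails for $i_0$.

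One of the ranges $(\eta^{j+1}d,\eta^jd]$, $1\le j\le C_0+1$, contains no $\ell_i$; write it as $(\eta L,L]$. Call $B_i$ \emph{short} if $\ell_i\le\eta L$ and \emph{long} if $\ell_i>L$. Then $B_{i_0}$ is short. Let $\mathcal N$ index the short B-splines joined to $B_{i_0}$ by a chain of short B-splines in which successive members share a knot.

All knots of these B-splines lie within $C_0\eta^2d$ of $t$. The points of $Z\setminus S^+$ are at distance at least $d-r$ from $t$, and $r\le\ell_{i_0}\le\eta^2d$. For small $\eta$, all members of $\mathcal N$ are therefore inner.

If $i\in\mathcal N$, $j\notin\mathcal N$ and $G_{ij}\ne0$, then $B_j$ shares a knot with $B_i$ and so is long. Hence $|G_{ij}|\le\|B_i\|_1\|B_j\|_\infty\le C\sqrt\eta$. The submatrix of $G$ indexed by $\mathcal N$ has eigenvalues at least $c$, so \eqref{normal} gives
\[
|a_i|\le C(c_1+\sqrt\eta)\sqrt\lambda\qquad\text{for }i\in\mathcal N .
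\]

The B-spline $B_{i_0}$ has a knot $s\in S\cap[a,b-r]$, since otherwise its length would be $|W|\ge d$. Let $B_{i_*}$ be the B-spline on $s$ and its $r$ nearest neighbours in $Z$. For $i\sim s$, let $d_1\le\cdots\le d_r$ be the distances from $s$ to the other knots of $B_i$. Then $d_r\le\ell_i\le2d_r$, and \eqref{jump} gives
\[
|(\Delta^rB_i)_s|\asymp(d_1\cdots d_{r-1})^{-1}\ell_i^{-1/2}.
\]
Each of these distances is smallest for $i=i_*$. Hence $\ell_{i_*}\le2\ell_i$ for all $i\sim s$. In particular $\ell_{i_*}\le2\eta L<L$, so $i_*\in\mathcal N$. Also,
\[
|(\Delta^rB_i)_s|\le C(\ell_{i_*}/\ell_i)^{1/2}\,|(\Delta^rB_{i_*})_s|\qquad\text{for }i\sim s .
\]
For each $i\sim s$, either $i\in\mathcal N$ or $B_i$ is long. Therefore $\alpha=(\Delta^r\fh)_s/(\Delta^rB_{i_*})_s$ satisfies $|\alpha|\le C(c_1+\sqrt\eta)\sqrt\lambda$. But $\fh-\alpha B_{i_*}\in V_{S\setminus\{s\}}$, so the cost of $s$ is at most $C\alpha^2$. For small $c_1$ and $\eta$, this contradicts (G2).
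\end{proof}

By \eqref{subg} and a union bound over intervals, $\|\varepsilon\|_*\le\sigma\sqrt{6\log T}$ with probability at least $1-2/T$. We work on this event, and take $C_1$ so large that it implies $\|\varepsilon\|_*\le c_1\sqrt\lambda/2$.

\begin{proof}[Proof of Theorem~\ref{Tpoint}]
Let $h^*$ be the largest $h\in[0,T-1]$ with $\omega_t(h)\sqrt{2h+1}\le c_1\sqrt\lambda/2$; note that $h=0$ qualifies. Apply Lemma~\ref{Lloc} on $[t-h^*,t+h^*]\cap[1,T]$, with the best approximating polynomial. This gives $|\fh_t-f_t|\le C\sqrt{\lambda/(h^*+1)}$, which implies the claimed bound for $h\le h^*$. For $h>h^*$, use $\omega_t(h)\ge\omega_t(h^*+1)\ge c\sqrt{\lambda/(h^*+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcp}]
Part (a) follows from Lemma~\ref{Lloc}. Thus $\fh-f=\varepsilon-R$ has a bounded number of polynomial pieces on each segment. Its multiresolution norm is at most $C\sqrt\lambda$. By Lemma~\ref{LP}, its squared Euclidean norm on each segment is at most $C\lambda$, which is at most $\zeta/2$ if $C_2$ is large.

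It follows that $D_W(\fh)\le\zeta/2$ if $W$ lies within a segment. For $W_j=(\tau_j-h_j,\tau_j+h_j]$, on the other hand,
\[
D_{W_j}(\fh)^{1/2}>2\sqrt\zeta-\sqrt\zeta=\sqrt\zeta .
\]
So $\fh$ is not a polynomial on $W_j$, which proves (b).

For (c), say that an interval \emph{covers} $\tau_j$ if it contains $\tau_j$ and $\tau_j+1$. Every selected interval covers some $\tau_j$. The sets $U_j=(\tau_j-\delta_j/2,\tau_j+\delta_j/2]$ are disjoint, and an interval of length at most $2h_j$ that covers $\tau_j$ lies in $U_j$.

Suppose inductively that each interval selected so far covers some $\tau_i$ and has length at most $2h_i$. Then $W_j$ is still available for every uncovered $\tau_j$. The next selected interval covers some previously uncovered $\tau_j$, and it is no longer than $W_j$. So the induction continues, and the selection stops exactly when all $q$ change-points are covered.

Finally, for $h\ge r$ the squared norm of $\sum_{l<r}\alpha_l(t-\tau_j)^l$ on either half of $(\tau_j-h,\tau_j+h]$ is at least $c\sum_l\alpha_l^2h^{2l+1}$. Indeed, the rescaled moment matrices are positive definite and converge to a positive definite limit as $h\to\infty$. Apply this to $\pi_j-\pi$ and $\pi_{j+1}-\pi$ for an arbitrary polynomial $\pi$. For $r\le h\le\delta_j$ we get $D_{(\tau_j-h,\tau_j+h]}(f)\ge c\,\theta_{j,l}^2h^{2l+1}$, and \eqref{rate} follows.
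\end{proof}

\subsection{Proof of Theorem~\ref{Tback}}

The case $k=0$ is trivial, so let $k\ge1$. Fix $g$ with $K(g)\le k$, and put
\[
e=Y-g,\qquad E=\RSS(S^{(m)}),\qquad D=\|g-P_{S^{(m)}}g\|\le\sqrt E+\|e\| .
\]
Let $c_n$ be the smallest cost at $S^{(n)}$, so that $E=\sum_{n>m}c_n$. We may assume that $E>0$. Put $\Lambda=\max_{n>m}c_n$.

\step{One} We divide the deletions into phases according to the largest cost paid so far. For $j\ge0$, let $\theta_j=2^{-j}\Lambda$, and let $n_j$ be the largest $n>m$ with $c_n>\theta_j/2$. Set $n_{-1}=m$. Then $c_n\le\theta_j$ for $n>n_{j-1}$, so
\[
E\le\sum_{j\ge0}\theta_j(n_j-n_{j-1}).
\]

\step{Two} Fix $j$, and write $S=S^{(n_j)}$, $S'=S^{(n_{j-1})}$ and $e^j=(P_S-P_{S'})e$. Every knot of $S$ has cost greater than $\theta_j/2$. For $s\in S\setminus S'$, the vector $\psi_{S,s}$ is orthogonal to $V_{S'}$, so $\ip e{\psi_{S,s}}=\ip{e^j}{\psi_{S,s}}$. Each of these $n_j-n_{j-1}$ knots therefore satisfies
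\[
\ip{e^j}{\psi_{S,s}}^2>\theta_j/8\qquad\text{or}\qquad\ip g{\psi_{S,s}}^2>\theta_j/8 .
\]
By \eqref{bessel}, the first inequality holds for at most $C\|e^j\|^2/\theta_j$ knots.

For the second, apply Lemma~\ref{LQ}(b) and (c) with $v=P_Sg$, noting that $\|g-P_Sg\|\le D$. Outside a set of at most $(2r+1)k$ knots, the numbers $|\ip g{\psi_{S,s}}|$ sum to at most $C\sqrt kD$. So the second inequality holds for at most $Ck+CD\sqrt{k/\theta_j}$ knots.

The vectors $e^j$ are projections of $e$ onto mutually orthogonal subspaces. Summing over $j$ gives $E\le C(\|e\|^2+k\Lambda+D\sqrt{k\Lambda})$. Since $D\le\sqrt E+\|e\|$, it follows that
\begin{equation}\label{phase}
E\le C_3(\|e\|^2+k\Lambda)
\end{equation}
for a constant $C_3$.

\step{Three} For some $n>m$, all costs at $S^{(n)}$ are at least $\Lambda$. Also, $\|P_{S^{(n)}}Y-g\|\le\sqrt E+\|e\|$. By \eqref{count},
\[
\Lambda\{m-(2r+1)k\}\le C(E+\|e\|^2).
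\]
If $m/k$ exceeds a large constant, this gives $C_3k\Lambda\le(E+\|e\|^2)/2$. Then \eqref{phase} yields $E\le C\|e\|^2$.\qed

\subsection{Proof of Theorem~\ref{Tfast}}

\step{One} Any one contrast can be evaluated in $O(\log T)$ operations. Regard $(g_s,\ldots,g_{s+r-1})$ as the state at time $s$. The transition from $s$ to $s+1$ incurs the loss $(Y_{s+r}-g_{s+r})^2$, and is subject to $(\Delta^rg)_s=0$ if $s\notin S$.

Build a balanced binary tree over the transitions. At each node, store the smallest total loss as a function of its two end states. This is a convex quadratic on a linear subspace of $\R^{2r}$, and it is obtained from those of the two children in $O(1)$ operations. Adding the loss of the initial state at the root and minimising gives $\RSS(S)$, and back-substitution gives the fit. Changing the status of one knot affects only one path from a leaf to the root.

\step{Two} Only a few gains are needed. Let $A$ be the integer chosen in the proof of Theorem~\ref{Tmain} for $\kappa=21\beta$. Call $t\in\Omega\setminus S$ a \emph{probe} if it is divisible by a power of two $m\ge1$ with $\operatorname{dist}(t,S^+)\le160rAm$. There are $O(\log T)$ probes between consecutive points of $S^+$, and changing one knot alters the probes only in the adjacent gaps.

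The proof of Lemma~\ref{LV} uses gains only at probes, since there $m\ge h/(32r)$ and $|I^{(2Ah)}|\le5Ah$. Hence $\|R_{S_n}\|_*\le C\sqrt\lambda$ still holds if calmness is required only at probes. By Lemma~\ref{LQ}(a), all gains are then at most $C\lambda$. Such a search is thus guarded, with a larger $\kappa$.

\step{Three} Distant contrasts barely change. Write $z_t=\mathcal C_S(t)^{1/2}$. Suppose that the status of $s$ is changed, and that at least $m_0$ knots separate $t$ from $s$. Put $Q=S\cup\{s,t\}$.

The vector $\psi_{Q,s}$ is orthogonal to every B-spline of $V_Q$ that does not have $s$ as a knot. By \eqref{riesz}, its coefficients decay geometrically away from $s$. Lemma~\ref{LQ}(c) with $g=0$ then shows that $\xi=\ip{\psi_{Q,s}}{\psi_{Q,t}}$ satisfies $|\xi|\le C\rho^{m_0}$.

Let $y_s=\ip Y{\psi_{Q,s}}$ and $y_t=\ip Y{\psi_{Q,t}}$. Then $z_t$ equals $|y_t|$ when $s$ is present, and $|y_t-\xi y_s|/\sqrt{1-\xi^2}$ when $s$ is absent. The same holds with $s$ and $t$ exchanged. For large $m_0$ it follows that $|y_s|+|y_t|\le C(z_s+z_t)$, and that $z_t$ changes by at most $C\rho^{m_0}(z_s+z_t)$.

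\step{Four} Store a value $\tilde z_t$ for each knot and each probe, in priority queues. Initially these values are exact. After the status of any $s$ changes, recompute them for all knots and probes separated from $s$ by fewer than $m_0=\lceil C\log T\rceil$ knots. This takes $O(\log^3T)$ operations.

At each move, if some probe $t$ has $\tilde z_t>4\sqrt{\beta\lambda}$, insert $[t,t+\beta-1]\cap\Omega$. Otherwise, delete a knot with $\tilde z_s<2\sqrt\lambda$, and stop if there is none. We claim that, throughout,
\begin{equation}\label{acc}
|\tilde z_t-z_t|\le(z_t+\sqrt\lambda)/10 .
\end{equation}

As long as \eqref{acc} holds, deletions cost less than $6\lambda$ and insertions gain more than $12\beta\lambda$. Thus \eqref{moves} holds, there are at most $3T$ changes of status, and $\RSS(S)\le12\lambda T$. In particular, $z_s\le\sqrt{12\lambda T}$ for each changed $s$. By Step Three, each change multiplies a distant $z_t+\sqrt\lambda$ by $1+O(\rho^{m_0}\sqrt T)$. If the constant in $m_0$ is large, a product of $3T$ such factors lies in $[0.95,1.05]$. This proves \eqref{acc} by induction.

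By \eqref{acc}, all probes have gain at most $21\beta\lambda$ whenever the search deletes or stops, and all final costs are at least $\lambda$. Step Two shows that the search is guarded. The total cost is $O(T\log^3T)$.\qed

\subsection{Proof of Corollary~\ref{Closs}}

Put $R_S=-\nabla L(f_S)$, which is orthogonal to $V_S$. For any $S$ and $S'$,
\[
R_S-R_{S'}=\bar H(f_{S'}-f_S),
\]
where $\bar H$ is an average of Hessians of $L$. Gram matrices of B-splines in the inner product $\ip\cdot{\bar H\,\cdot}$ are banded and well conditioned, so their inverses satisfy the bound in \eqref{riesz}. The proof of Theorem~\ref{Tmain} needs four changes.

In Lemma~\ref{LV}, use the fact that the gain of $t$ is at least $\ip{R_S}b^2/(2\gamma\|b\|^2)$ for every non-zero $b\in V_{S\cup\{t\}}$.

In Step One, strong convexity shows that a deletion of cost at most $\kappa\lambda$ moves $f_S$, and hence $R_S$, by at most $C\sqrt\lambda$. For $S\subset S'$, let $w$ be $\one_I$ minus its $\bar H$-orthogonal projection onto $V_{S'}$. Then $\ip{R_{S'}}{\one_I}=\ip{R_{S'}}w=\ip{R_S}w$. The proof of Lemma~\ref{LQ}(b) applies to $w$, so $\|R_{S'}\|_*\le C\|R_S\|_*$.

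In Step Three, the difference of two residuals is $\bar Hz$, where $z$ is the difference of the two fits. The B-spline coefficients of $z$ are bounded by $C\|\bar Hz\|_*$. Taking $A\ge2\gamma$, the proof of Lemma~\ref{LF}(b) gives $|z_t|\le C(Ah)^{-1/2}\|\bar Hz\|_*$ within distance $\gamma$ of $I$. The same bound therefore holds for $(\bar Hz)_t$ on $I$.

In Step Four, use $L(g)\ge L(\fh)+\ip Ru+\|u\|^2/(2\gamma)$. The cost of $s$ is at most $\gamma/2$ times the squared distance from $\fh$ to $V_{S_N\setminus\{s\}}$, so \eqref{count} holds with $\fh$ in place of $P_SY$.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}\small
\item Acharya, J., Diakonikolas, I., Hegde, C., Li, J. and Schmidt, L. (2015). Fast and near-optimal algorithms for approximating distributions by histograms. \emph{Proc. PODS}.
\item Acharya, J., Diakonikolas, I., Li, J. and Schmidt, L. (2016). Fast algorithms for segmented regression. \emph{Proc. ICML}.
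\item Baranowski, R., Chen, Y. and Fryzlewicz, P. (2019). Narrowest-over-threshold detection of multiple change points and change-point-like features. \emph{J. R. Stat. Soc. B} 81. First on arXiv in 2016.
\item Binev, P. and DeVore, R. (2004). Fast computation in adaptive tree approximation. \emph{Numer. Math.} 97.
\item Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3.
\item Chatterjee, S. and Goswami, S. (2021). Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. \emph{Ann. Statist.} 49.
\item Couvreur, C. and Bresler, Y. (2000). On the optimality of the backward greedy algorithm for the subset selection problem. \emph{SIAM J. Matrix Anal. Appl.} 21.
\item Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. \emph{Ann. Statist.} 29.
\item de Boor, C. (1976). Splines as linear combinations of B-splines: a survey. In \emph{Approximation Theory II}. Academic Press.
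\item Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43.
\item Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81.
\item Efroymson, M. A. (1960). Multiple regression analysis. In \emph{Mathematical Methods for Digital Computers}. Wiley.
\item Fan, Z. and Guan, L. (2018). Approximate $\ell_0$-penalized estimation of piecewise-constant signals on graphs. \emph{Ann. Statist.} 46.
\item Fearnhead, P., Maidstone, R. and Letchford, A. (2019). Detecting changes in slope with an $L_0$ penalty. \emph{J. Comput. Graph. Statist.} 28.
\item Figueroa, S., Garau, E. M. and Morin, P. (2023). Error analysis for local coarsening in univariate spline spaces. arXiv:2309.03176.
\item Friedman, J. H. (1991). Multivariate adaptive regression splines. \emph{Ann. Statist.} 19.
\item Friedman, J. H. and Silverman, B. W. (1989). Flexible parsimonious smoothing and additive modeling. \emph{Technometrics} 31.
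\item Fryzlewicz, P. (2018). Tail-greedy bottom-up data decompositions and fast multiple change-point detection. \emph{Ann. Statist.} 46.
\item Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple change-points in linear models. \emph{J. Amer. Statist. Assoc.} 119.
\item Fryzlewicz, P. (2026). LABS: extending the scope of binary segmentation via a look-ahead device. arXiv:2608.21122.
\item Gavioli-Akilagun, S. and Fryzlewicz, P. (2023). Fast and optimal inference for change points in piecewise polynomials via differencing. arXiv preprint.
\item Lepski, O. V., Mammen, E. and Spokoiny, V. G. (1997). Optimal spatial adaptation to inhomogeneous smoothness. \emph{Ann. Statist.} 25.
\item Lyche, T. and M{\o}rken, K. (1987). Knot removal for parametric B-spline curves and surfaces. \emph{Comput. Aided Geom. Design} 4.
\item Smith, P. L. (1982). Curve fitting and modeling with splines using statistical variable selection techniques. NASA Contractor Report 166034.
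\item Soussen, C., Idier, J., Brie, D. and Duan, J. (2011). From Bernoulli--Gaussian deconvolution to sparse signal restoration. \emph{IEEE Trans. Signal Process.} 59.
\item Stone, C. J., Hansen, M. H., Kooperberg, C. and Truong, Y. K. (1997). Polynomial splines and their tensor products in extended linear modeling. \emph{Ann. Statist.} 25.
\item Tibshirani, R. J. (2014). Adaptive piecewise polynomial estimation via trend filtering. \emph{Ann. Statist.} 42.
\item Yu, Y., Chatterjee, S. and Xu, H. (2022). Localising change points in piecewise polynomials of general degrees. \emph{Electron. J. Stat.} 16.
\item Zhang, T. (2011). Adaptive forward-backward greedy algorithm for learning sparse representations. \emph{IEEE Trans. Inform. Theory} 57.
\end{list}

\end{document}
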